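\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\id}{{\rm id}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\WM}{{\rm WM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\univ}{{\rm u}}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Minimal projections, property (T), and weak mixing]
{Minimal projections, property (T), and weak mixing for quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a locally compact quantum group has property (T) exactly when none of its
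weakly mixing unitary representations has almost invariant vectors.
This quantum version of the Bekka--Valette theorem is due to Brannan and Kerr for second countable
quantum groups that have trivial scaling group or are nonunimodular, and it was extended to
the remaining unimodular ones by Das, Daws, and Salmi. Our argument treats all cases at once and
needs no countability hypothesis. It rests on an elementary dichotomy: a C$^*$-algebra has either
a faithful weakly mixing representation or a minimal projection generating a finite-dimensional left ideal.
We also recover the Brannan--Kerr theorems on generic representations and on nonunimodular quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

Kazhdan's property (T) asks that a unitary representation with almost invariant vectors
have a nonzero invariant vector. Bekka and Valette discovered that for $\sigma$-compact locally compact groups
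it is enough to ask for a nonzero finite-dimensional subrepresentation \cite{BekVal93}.
In other words, the failure of property (T) is always witnessed by a {\it weakly mixing} representation.
This is the form in which the failure of property (T) is most useful in ergodic theory, as one sees in
the Connes--Weiss theorem on strongly ergodic actions (\cite{BekHarVal08}, Section~6.3) and
the Kerr--Pichot theorem on generic representations \cite{KerPic08}.

The Bekka--Valette theorem was carried over to quantum groups in three steps.
Daws, Skalski, and Viselter used positive-definite functions to treat second countable
discrete unimodular quantum groups with low dual \cite{DawSkaVis17}.
Brannan and Kerr then proved it for second countable locally compact quantum groups with trivial scaling group,
and separately for nonunimodular ones (\cite{BraKer18}, Theorems~4.8 and~6.3).
In the first case they combine a quantum version of Wang's theorem on isolated finite-dimensional
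representations \cite{Wan75,KyeSol12,CheNg15} with a direct integral construction, which relies on
the Baire property of the spectrum and on a Borel selection theorem. In the second case they analyze
the modular element by means of the Riemann--Lebesgue lemma.
Finally, Das, Daws, and Salmi proved the admissibility conjecture for unimodular quantum groups
and used it to extend the theorems of Wang, Bekka--Valette, and Kerr--Pichot to that class \cite{DasDawSal19}.
Together these results cover all second countable locally compact quantum groups.

The purpose of this note is to give one short proof that works for every locally compact
quantum group $G$ (Theorem~\ref{T-main}). We keep the plan of Brannan and Kerr, which is to pair
a statement about C$^*$-algebras with a criterion for property (T), but we replace both ingredients.
We show the following:
\begin{enumerate}
\item a C$^*$-algebra $A$ with no faithful weakly mixing representation contains a minimal projection $e$
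such that $Ae$ is finite-dimensional (Theorem~\ref{T-dichotomy}), and
\item if $C_0^\univ(\widehat G)$ contains such a projection then $G$ has property (T) (Lemma~\ref{L-rigid}).
\end{enumerate}
As every faithful representation of $C_0^\univ(\widehat G)$ has almost invariant vectors,
the theorem follows.

The point of (i) is that weak mixing can be forced from inside an abelian subalgebra:
a state whose restriction to such a subalgebra is an atomless probability measure has a weakly mixing
GNS representation. There is thus no need to parametrize irreducible representations or to
topologize the spectrum of $A$. The point of (ii) is that on the left ideal $Ae$ one can write down
an exact intertwiner next to an approximate one. No conjugate representation is formed, and so
the antipode, the scaling group, the modular element, and admissibility play no role in the proof.
From the structure theory of quantum groups we use only the correspondence between unitary representations
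of $G$ and representations of $C_0^\univ(\widehat G)$.

Both steps have classical antecedents. The link between atomless measures and the absence of isolated points
goes back to Rudin and to Pe{\l}czy\'nski and Semadeni \cite{Rud57,PelSem59}, and (i) is a variation on the
existence of minimal projections in scattered C$^*$-algebras \cite{Jen77,GhaKos18}.
Statement (ii) is a reformulation of one implication in Wang's theorem, and it shares with
the usual proof (\cite{BekHarVal08}, Section~1.2) the idea of tensoring with the isolated representation.
For minimal projections in connection with property (T) for groups see \cite{AkeWal81,Val84}.

Section~\ref{S-prelim} fixes notation. Section~\ref{S-C} proves (i), and Section~\ref{S-T} proves (ii) and
the main theorem. The last two sections are not needed for that proof. In them we deduce the
results of \cite{BraKer18} on generic representations (Section~\ref{S-generic}) and on
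nonunimodular quantum groups (Section~\ref{S-nonunimodular}).

\section{Preliminaries}\label{S-prelim}

Representations of C$^*$-algebras are nondegenerate $^*$-representations, and inner products are linear
in the first variable. We use leg notation for operators on tensor products.

\subsection{Locally compact quantum groups}

Let $G$ be a locally compact quantum group in the sense of Kustermans and Vaes \cite{KusVae00,KusVae03},
with von Neumann algebra $L^\infty(G)$, coproduct $\Delta$, and predual $L^1(G)$.
The algebra $L^\infty(G)$ acts in standard form on $L^2(G)$. Hence every element of $L^1(G)$ is a vector functional
$\omega_{\eta,\theta}\colon x\mapsto\langle x\eta,\theta\rangle$, and every normal state is of the form $\omega_{\eta,\eta}$.
One calls $G$ {\it second countable} if the reduced C$^*$-algebra $C_0(G)$ is separable.
In that case $L^2(G)$ and $L^1(G)$ are separable as well.

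\subsection{Unitary representations}

A {\it unitary representation} of $G$ on a Hilbert space $\cH$ is a unitary
$U\in M(C_0(G)\otimes\cK(\cH))\subseteq\cB(L^2(G)\otimes\cH)$ satisfying $(\Delta\otimes\id)(U)=U_{13}U_{23}$.
The tensor product of two unitary representations is the unitary representation $V\odot U=V_{12}U_{13}$.
A closed subspace of $\cH$ with projection $P$ carries a {\it subrepresentation} if $1\otimes P$ commutes with $U$.

\begin{definition}
A unitary representation $U$ on $\cH$ is {\it weakly mixing} if it has no nonzero finite-dimensional subrepresentation.
A vector $\xi\in\cH$ is {\it invariant} if $U(\eta\otimes\xi)=\eta\otimes\xi$ for every $\eta\in L^2(G)$.
A net $\{\xi_i\}$ of unit vectors is {\it almost invariant} if
$\|U(\eta\otimes\xi_i)-\eta\otimes\xi_i\|\to0$ for every $\eta\in L^2(G)$.
The quantum group $G$ has {\it property (T)} if every unitary representation admitting an almost invariant net
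has a nonzero invariant vector.
\end{definition}

We use the following description of the universal C$^*$-algebra $C_0^\univ(\widehat G)$, due to Kustermans
(\cite{Kus01}; see also Section~1 of \cite{DawSkaVis17}). There are a bounded linear map
$\lambda_\univ\colon L^1(G)\to C_0^\univ(\widehat G)$ with dense range and a bijection $U\mapsto\pi_U$ from
the unitary representations of $G$ on $\cH$ to the representations of $C_0^\univ(\widehat G)$ on $\cH$ such that
$\pi_U(\lambda_\univ(\omega))=(\omega\otimes\id)(U)$. Explicitly,
\begin{equation}\label{E-slice}
\langle\pi_U(\lambda_\univ(\omega_{\eta,\theta}))\xi,\zeta\rangle
=\langle U(\eta\otimes\xi),\theta\otimes\zeta\rangle .
\end{equation}
It follows that a bounded operator $T$ satisfies $U(1\otimes T)=(1\otimes T)V$ if and only if
$\pi_U(a)T=T\pi_V(a)$ for all $a$. In particular, $U$ and $\pi_U$ have the same subrepresentations.
The trivial representation of $G$ corresponds to the character $\hat\eps$ given by
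$\hat\eps(\lambda_\univ(\omega))=\omega(1)$.

\section{Weak mixing and minimal projections in C$^*$-algebras}\label{S-C}

In this section $A$ is an arbitrary C$^*$-algebra. As in \cite{BraKer18}, a representation of $A$ is called
{\it weakly mixing} if it has no nonzero finite-dimensional invariant subspace. This property passes
to direct sums, because the coordinate projections map finite-dimensional invariant subspaces to
finite-dimensional invariant subspaces.

\begin{lemma}\label{L-atomless}
Let $C=C_0(X)$ be a nonzero abelian C$^*$-subalgebra of $A$, and suppose that $X$ has no isolated points.
Then $A$ has a state whose GNS representation is weakly mixing and does not vanish on $C$.
\end{lemma}

\begin{proof}
We first recall why $X$ carries an atomless Radon probability measure. Since there are no isolated points,
we can recursively choose nonempty relatively compact open sets $O_s$, indexed by the finite binary words,
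so that $\overline{O_{s0}}$ and $\overline{O_{s1}}$ are disjoint subsets of $O_s$. Pick $x_s\in O_s$, and let $\mu$ be a
weak$^*$ cluster point of the probability measures $\mu_n=2^{-n}\sum_{|s|=n}\delta_{x_s}$ on the compact set
$\overline{O_\emptyset}$. Given $k$, every point of $X$ has an open neighbourhood meeting at most one of the sets
$\overline{O_s}$ with $|s|=k$. This neighbourhood has measure at most $2^{-k}$ for each $\mu_n$ with $n\geq k$,
and hence for $\mu$. Thus $\mu$ is atomless.

Extend $\mu$ to a state on $A$, and let $\pi$ be its GNS representation, with cyclic unit vector $\xi$.
Clearly $\pi(C)\neq0$. Let $\zeta$ be a joint eigenvector for $\pi(C)$. Its eigenvalue is either zero or a point
evaluation, so there is an $x\in X$ such that $\pi(c)\zeta=0$ for all $c\in C$ vanishing at $x$.
If moreover $0\leq c\leq1$, then
\[
|\langle\xi,\zeta\rangle|^2=|\langle\xi-\pi(c)\xi,\zeta\rangle|^2\leq\|\zeta\|^2\int_X(1-c)^2\,d\mu .
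\]
As $\mu(\{x\})=0$, the integral can be made arbitrarily small, and so $\xi\perp\zeta$.
A finite-dimensional $\pi(A)$-invariant subspace is spanned by joint eigenvectors for $\pi(C)$.
It is therefore orthogonal to $\xi$, hence to $\pi(A)\xi$, and so it is zero.
\end{proof}

A projection $e\in A$ is {\it minimal} if $e\neq0$ and $eAe=\Cb e$. The closed left ideal $Ae$ is then a Hilbert space
in its given norm, with inner product defined by $\langle a,b\rangle e=b^*a$. Left multiplication on $Ae$ is
the GNS representation of the state $\varphi$ defined by $eae=\varphi(a)e$, with cyclic unit vector $e$.
This representation is irreducible, since $(ab^*)b=\|b\|^2a$ for all $a,b\in Ae$.

\begin{theorem}\label{T-dichotomy}
Either $A$ has a faithful weakly mixing representation, or it contains a minimal projection $e$ such that
$Ae$ is finite-dimensional.
\end{theorem}

\begin{proof}
The direct sum of all weakly mixing GNS representations of $A$ is weakly mixing.
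Let $J$ be its kernel, and suppose that $J\neq0$. Choose a maximal abelian $^*$-subalgebra $C=C_0(X)$ of $J$.
By Lemma~\ref{L-atomless}, $X$ has an isolated point $x$. Let $e\in C$ be the indicator function of $\{x\}$,
so that $ce=ec=c(x)e$ for all $c\in C$. For self-adjoint $a\in A$, the self-adjoint element $eae$ lies in $J$ and
commutes with $C$. By maximality it lies in $C$, and hence in $eC=\Cb e$. Thus $e$ is minimal in $A$.

The GNS representation of $A$ on $Ae$ does not vanish on $e\in J$, so it is not weakly mixing.
Being irreducible, it is finite-dimensional.
\end{proof}

\section{Property (T) and weak mixing for quantum groups}\label{S-T}

From now on $G$ is a locally compact quantum group and $A=C_0^\univ(\widehat G)$.
We start with the familiar fact that a uniformly almost invariant vector yields an invariant one.
The proof is the same as for groups (\cite{BekHarVal08}, Proposition~1.1.5); for related quantum results see
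\cite{DawSkaVis17}.

\begin{lemma}\label{L-uniform}
Let $U$ be a unitary representation of $G$ and let $\xi$ be a unit vector such that
$\|U(\eta\otimes\xi)-\eta\otimes\xi\|\leq\frac12\|\eta\|$ for all $\eta\in L^2(G)$.
Then $U$ has a nonzero invariant vector.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of operators $(\omega\otimes\id)(U)$, where $\omega$ is a normal state on $L^\infty(G)$.
This is a convex set of contractions, and it is closed under multiplication because $(\Delta\otimes\id)(U)=U_{13}U_{23}$.
By hypothesis the closed convex set $\overline{\Gamma\xi}$ lies within distance $\frac12$ of $\xi$, so its
unique element $\zeta$ of least norm is nonzero. Each element of $\Gamma$ is a contraction mapping
$\overline{\Gamma\xi}$ into itself, and therefore fixes $\zeta$. For every unit vector $\eta$ we thus have
$\langle U(\eta\otimes\zeta),\eta\otimes\zeta\rangle=\|\zeta\|^2$, that is, $U(\eta\otimes\zeta)=\eta\otimes\zeta$.
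\end{proof}

\begin{lemma}\label{L-rigid}
Suppose that $A$ contains a minimal projection $e$ such that $Ae$ is finite-dimensional. Then $G$ has property (T).
\end{lemma}

\begin{proof}
Let $V$ be the unitary representation of $G$ on the Hilbert space $Ae$ for which $\pi_V(a)b=ab$.
Let $U$ be a unitary representation on $\cH$ with an almost invariant net $\{\xi_i\}$, and put $Z=V\odot U$.
Define linear maps $T_i,S_i\colon Ae\to Ae\otimes\cH$ by
\[
T_ib=b\otimes\xi_i,\qquad S_ib=\pi_Z(b)(e\otimes\xi_i).
\]
Each $T_i$ is an isometry. Each $S_i$ satisfies $S_i(ab)=\pi_Z(a)S_ib$ for $a\in A$, and hence
$Z(1\otimes S_i)=(1\otimes S_i)V$.

Set $D_i=Z(1\otimes T_i)-(1\otimes T_i)V$. Then $D_i=V_{12}(U_{13}-1)(1\otimes T_i)$, and since $V_{12}$ is unitary we get
\begin{equation}\label{E-defect}
\|D_i(\eta\otimes b)\|=\|b\|\,\|U(\eta\otimes\xi_i)-\eta\otimes\xi_i\|
\end{equation}
for all $\eta\in L^2(G)$ and $b\in Ae$. For $a=\lambda_\univ(\omega_{\eta,\theta})$, equations \eqref{E-slice} and
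\eqref{E-defect} give
\[
\|\pi_Z(a)T_ie-T_i\pi_V(a)e\|\leq\|\theta\|\,\|D_i(\eta\otimes e)\|\to0 .
\]
The left side is at most $2\|a\|$ for any $a\in A$, so by density it tends to zero for every $a\in A$.
When $a\in Ae$ it equals $\|S_ia-T_ia\|$. Since $Ae$ is finite-dimensional, it follows that $\|S_i-T_i\|\to0$.

As $S_i$ is an intertwiner, we conclude that $\|D_i\|\leq2\|S_i-T_i\|\to0$.
Choose $i$ with $\|D_i\|\leq\frac12$. By \eqref{E-defect} with $b=e$, the vector $\xi_i$ satisfies the hypothesis of
Lemma~\ref{L-uniform}, and so $U$ has a nonzero invariant vector.
\end{proof}

\begin{theorem}\label{T-main}
For every locally compact quantum group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ has property (T),
\item no weakly mixing unitary representation of $G$ has almost invariant vectors,
\item $A=C_0^\univ(\widehat G)$ has no faithful weakly mixing representation,
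\item $A$ contains a minimal projection $e$ such that $Ae$ is finite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
A nonzero invariant vector spans a one-dimensional subrepresentation, so (i) implies (ii).
Theorem~\ref{T-dichotomy} shows that (iii) implies (iv), and Lemma~\ref{L-rigid} that (iv) implies (i).

To see that (ii) implies (iii), we check that $U$ has almost invariant vectors whenever $\pi_U$ is faithful.
Identify $A$ with $\pi_U(A)$ and extend $\hat\eps$ to a character of $A+\Cb1$. For a finite set $\Omega\subseteq A$,
the positive operator
\[
h=\sum_{a\in\Omega}(a-\hat\eps(a)1)^*(a-\hat\eps(a)1)
\]
lies in the kernel of this character and so is not invertible. Hence $\langle h\xi,\xi\rangle$ is arbitrarily
small for suitable unit vectors $\xi$. This gives a net of unit vectors with $\|a\xi_i-\hat\eps(a)\xi_i\|\to0$ for all $a\in A$.
Taking $a=\lambda_\univ(\omega_{\eta,\eta})$ in \eqref{E-slice}, we obtain
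$\langle U(\eta\otimes\xi_i),\eta\otimes\xi_i\rangle\to\|\eta\|^2$, and so $\{\xi_i\}$ is almost invariant.
\end{proof}

The equivalence of (i) and (ii) contains Theorem~4.8 of \cite{BraKer18}. It can be substituted for that theorem
in the proof of the Connes--Weiss characterization given in Section~5 of \cite{BraKer18}, to which we have nothing to add.

\section{Generic representations}\label{S-generic}

Let $G$ be second countable, so that $A$ is separable, and fix a Hilbert space $\cH$ with orthonormal basis
$\{\xi_k\}_{k\in\Nb}$. Write $\Rep(G,\cH)$ for the set of unitary representations on $\cH$, with the strict topology,
and $\WM(G,\cH)$ for the subset of weakly mixing ones.
By Proposition~5.1 of \cite{DawFimSkaWhi16}, $U_\alpha\to U$ if and only if $\pi_{U_\alpha}(a)\to\pi_U(a)$
$^*$-strongly for every $a\in A$. Weak operator convergence for every $a$ is enough, because
$\|\pi(a)\xi\|^2=\langle\pi(a^*a)\xi,\xi\rangle$. We identify $U$ with $\pi_U$ when convenient.

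\begin{lemma}\label{L-Gdelta}
The set $\WM(G,\cH)$ is a $G_\delta$ with dense complement in $\Rep(G,\cH)$.
\end{lemma}

\begin{proof}
A representation $\pi$ fails to be weakly mixing exactly when its commutant contains a nonzero positive trace class operator.
The complement of $\WM(G,\cH)$ is thus the union over $k,m\in\Nb$ of the sets $F_{k,m}$ of those $\pi$ that commute
with some member of
\[
Q_{k,m}=\{T\geq0:{\rm Tr}(T)\leq1,\ \langle T\xi_k,\xi_k\rangle\geq1/m\}.
\]
The set $Q_{k,m}$ is compact in the weak operator topology. If $\pi_\alpha(a)\to\pi(a)$ $^*$-strongly and
$T_\alpha\to T$ weakly in $Q_{k,m}$, then $[\pi_\alpha(a),T_\alpha]\to[\pi(a),T]$ weakly. Hence $F_{k,m}$ is closed.

Next, choose unitaries $u_n\colon\cH\to\cH\oplus\Cb$ with $u_n\xi_k=\xi_k\oplus0$ for $k\leq n$.
For any $\pi$, the representations $u_n^*(\pi\oplus\hat\eps)(\cdot)u_n$ converge to $\pi$ and are not weakly mixing.
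\end{proof}

The next result contains Theorem~4.9 of \cite{BraKer18}.

\begin{theorem}\label{T-generic}
Let $G$ be a second countable locally compact quantum group.
\begin{enumerate}
\item If $G$ does not have property (T), then $\WM(G,\cH)$ is a dense $G_\delta$ in $\Rep(G,\cH)$.
\item If $G$ has property (T) and trivial scaling group, then $\WM(G,\cH)$ is closed and nowhere dense in $\Rep(G,\cH)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{L-Gdelta} only density is at issue. Theorem~\ref{T-main} provides a faithful weakly mixing
representation $\rho$ of $A$ on some Hilbert space $\cK$, and we may replace $\rho$ by $\rho^{\oplus\Nb}$.
Let $B$ be $A$ if $A$ is unital and its unitization otherwise. Representations of $A$ extend unitally to $B$, and
$\rho$ remains faithful.

Fix $\pi\in\Rep(G,\cH)$ and $n\in\Nb$. The vector states of $M_n(B)$ acting on $\cK^n$ form a convex set, since $\rho$
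has infinite multiplicity, and they detect positivity, since $\rho$ is faithful. By the Hahn--Banach theorem they are weak$^*$ dense
in the state space. Approximating the state defined by $\pi$ and $n^{-1/2}(\xi_1,\dots,\xi_n)$, we obtain a net of tuples
$(\zeta_1,\dots,\zeta_n)$ in $\cK$ along which
\[
\langle\rho(b)\zeta_j,\zeta_k\rangle\to\langle\pi(b)\xi_j,\xi_k\rangle\qquad(b\in B,\ 1\leq j,k\leq n).
\]
The case $b=1$ shows that, after a perturbation tending to zero, we may take the tuples to be orthonormal.
The closed invariant subspace $\cK_0$ generated by such a tuple is separable, and it is infinite-dimensional by weak mixing.
So there is a unitary $u\colon\cH\to\cK_0$ with $u\xi_k=\zeta_k$ for $k\leq n$. The representations $u^*\rho(\cdot)u$ are weakly mixing,
and their first $n\times n$ matrix coefficients converge to those of $\pi$. As $n$ was arbitrary, $\pi$ lies in the closure of $\WM(G,\cH)$.

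(ii) By Lemma~\ref{L-Gdelta} it suffices to prove closedness. Let $U_\alpha\to U$, where $U$ has a nonzero finite-dimensional
subrepresentation $V=(v_{jk})$ on a subspace that we identify with $\Cb^n$, with standard basis $f_1,\dots,f_n$.
Since the scaling group is trivial, the antipode is a $^*$-antiautomorphism $R$, and $R(v_{kj})=v_{jk}^*$.
Hence $\overline V=(v_{jk}^*)$ is a unitary representation. The unitarity of $V$ shows that
$\kappa=n^{-1/2}\sum_kf_k\otimes f_k$ is invariant for $V\odot\overline V$, and hence for $U\odot\overline V$.

By \eqref{E-slice} the unitaries $U_\alpha$ converge to $U$ weakly, hence strongly. The copies of $\kappa$ in the summands of
$\bigoplus_\alpha(U_\alpha\odot\overline V)$ therefore form an almost invariant net. By property (T), some
$U_\alpha\odot\overline V$ has a nonzero invariant vector $\zeta=\sum_k\zeta_k\otimes f_k$.
Let $\cE$ be the span of $\zeta_1,\dots,\zeta_n$. For all $\eta\in L^2(G)$ we have
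\[
(U_\alpha^*)_{12}(\eta\otimes\zeta)=\overline V_{13}(\eta\otimes\zeta)\in L^2(G)\otimes\cE\otimes\Cb^n,
\]
so $U_\alpha^*$ maps $L^2(G)\otimes\cE$ into itself. By \eqref{E-slice}, $\cE^\perp$ is invariant under $\pi_{U_\alpha}(A)$,
and hence so is $\cE$. Thus $U_\alpha$ is not weakly mixing, and $U$ is not a limit of weakly mixing representations.
\end{proof}

\section{The nonunimodular case}\label{S-nonunimodular}

It remains to recover Theorem~6.3 of \cite{BraKer18}. All that is needed now is the failure of property (T).
This is due to Fima in the discrete case \cite{Fim10} and to Brannan and Kerr in the second countable case, and a short proof
in general was given by Das, Daws, and Salmi \cite{DasDawSal19}. We include an argument for completeness. As in \cite{BraKer18},
it uses the modular element $\delta$, a strictly positive operator affiliated with $L^\infty(G)$ which satisfies
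$\Delta(\delta^{it})=\delta^{it}\otimes\delta^{it}$ for all $t\in\Rb$ and equals $1$ only when $G$ is unimodular \cite{KusVae00,KusVae03}.

\begin{theorem}
A nonunimodular locally compact quantum group $G$ does not have property (T), and it has a weakly mixing unitary
representation with almost invariant vectors. If $G$ is second countable and $\cH$ is a separable infinite-dimensional
Hilbert space, then $\WM(G,\cH)$ is a dense $G_\delta$ in $\Rep(G,\cH)$.
\end{theorem}

\begin{proof}
Each $\delta^{it}$ is a one-dimensional unitary representation of $G$. The set of $t$ with $\delta^{it}=1$ is a proper closed
subgroup of $\Rb$, so there is an $N$ such that $\delta^{i/n}\neq1$ for all $n\geq N$.
The representation $\bigoplus_{n\geq N}\delta^{i/n}$ then has no nonzero invariant vector, while its standard basis vectors
are almost invariant because $\delta^{i/n}\to1$ strongly. Thus $G$ does not have property (T), and the other assertions
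follow from Theorems~\ref{T-main} and~\ref{T-generic}(i).
\end{proof}

\end{document}
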